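\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CBN}{\operatorname{CBN}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\ol}{\overline}

\title[Gordian distances via division by $G$]
{Khovanov homology and Gordian distances\\ via division by $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Lewark, Marino and Zibrowius for
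the Gordian distance and the proper rational Gordian distance, over the
integers and with exact gradings. The chain maps for a rational replacement are
obtained from those for crossing changes by dividing by a power of~$G$, so the
complexes of rational tangles need not be computed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Khovanov homology obstructs unknotting in two ways. The older one is
Rasmussen's invariant~\cite{Ras}. The other, found by Alishahi~\cite{Ali} and
Alishahi--Dowlin~\cite{AD}, uses orders of torsion. Both can be read off Naot's
universal complex~\cite{Nao}, a bigraded complex $\CBN(K)$ over the ring
$\Z[G]$, where $G$ has quantum degree $\deg G=-2$.

Lewark, Marino and Zibrowius~\cite{LMZ} combined the two obstructions. For
knots $K$ and $J$, they consider homogeneous chain maps
\[
f\colon\CBN(K)\to\CBN(J),\qquad g\colon\CBN(J)\to\CBN(K)
\]
that preserve the homological grading and whose two compositions are homotopic
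to~$G^n$. The least possible $n$ is called $\lambda(K,J)$. The least $n$ that
can be achieved with $\deg f,\deg g\le0$ is called $\lambda^0(K,J)$. Their main
theorem compares this with the Gordian distance $u(K,J)$, the least number of
crossing changes leading from $K$ to~$J$.

\begin{theorem}[{\cite[Theorem 1.1]{LMZ}}]\label{thm:gordian}
All knots $K$ and $J$ satisfy $\lambda^0(K,J)\le u(K,J)$.
\end{theorem}

Its companion concerns \emph{proper rational replacements}, in which a rational
tangle is exchanged for another one that connects the four ends in the same
way. Counting these instead of crossing changes defines the distance $u_q(K,J)$.

\begin{theorem}[{\cite[Theorem 1.2]{LMZ}}]\label{thm:rational}
All knots $K$ and $J$ satisfy $\lambda(K,J)\le u_q(K,J)$.
\end{theorem}

We give simpler proofs of both. In~\cite{LMZ}, Theorem~\ref{thm:gordian} is
proved by passing to complexes over a quiver algebra, and returning to knots
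through a pairing theorem and a study of tangle connectivities. We use the same
crossing change maps, but show that a few lines in the cube of resolutions
suffice (Lemmas~\ref{lem:slide} and~\ref{lem:crossing}).

The larger saving is in Theorem~\ref{thm:rational}. Its original proof rests on
the theorem that the complex of a rational tangle is a recursively computable
zigzag complex~\cite{Tho,ILM}. The shape and bigrading of one end of the zigzag
are determined, and maps are written down for four ranges of slopes. All of
this can be dropped. We join the two rational tangles by \emph{any} sequence of
crossing changes, however long, and compose the corresponding maps. Because
two-bridge links are thin, the resulting maps are divisible by exactly the
surplus power of~$G$. This also gives a uniform formula for the degrees. Here
$\sigma$ is the signature, with $\sigma=-2$ for the positive trefoil.

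\begin{theorem}\label{thm:degrees}
Let the knot $J$ arise from the oriented knot $K$ by a proper rational
replacement $P\rightsquigarrow Q$ with $P\ne Q$. Let $L=\ol P\cup Q$ be the
oriented link obtained by gluing the mirror image of $P$ to~$Q$. Then there are
chain maps $f\colon\CBN(K)\to\CBN(J)$ and $g\colon\CBN(J)\to\CBN(K)$ with
\[
gf\simeq G,\qquad fg\simeq G,\qquad
\deg f=-1-\sigma(L),\qquad \deg g=-1+\sigma(L).
\]
\end{theorem}

From this we also recover the sharpest form of the two bounds, the formula
in terms of slopes of \cite[Theorem 5.6]{LMZ}.

Several ingredients are borrowed. Modulo~$2$, the crossing change maps are the
parts of homological degree zero of Alishahi's maps~\cite{Ali}; see also
\cite{IY,ISST}. Lemma~\ref{lem:slide} is the basepoint moving lemma of
\cite{HN,Ali}. The use of the unlink to control endomorphisms of a rational
tangle is taken from~\cite{LMZ}. Thinness of alternating links is Lee's
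theorem~\cite{Lee}, and we include its short proof to show that no difficulty
is hidden there. The closest relative of our division argument is Eftekhary's
proof of the knot Floer analogue of Theorem~\ref{thm:rational}~\cite{Eft}. He
exploits that the differential of a two-bridge complex is linear in the
variable, and then analyses holomorphic triangles. Divisibility by $G$ also
underlies the approach to the Rasmussen invariant of Sano~\cite{San} and
Kim--Sano~\cite{KS}.

\subsection*{Structure of the paper}
Section~\ref{sec:review} recalls standard material, of which only
Subsection~\ref{sub:links} is needed for Theorem~\ref{thm:gordian}. The three
theorems above are proved in Section~\ref{sec:lambda}, and the formula in terms
of slopes in Section~\ref{sec:Lambda}. Appendix~\ref{sec:thin} contains the
proof of thinness.

\section{A review of the Bar-Natan complex}\label{sec:review}

Chain maps are always $\Z[G]$-linear, preserve the homological grading, and are
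homogeneous for the quantum grading; the zero map has every degree. The symbols
$\st$ and $\sq$ denote upward shifts of these two gradings. We write $c$ for
$c\cdot\id$.

\subsection{Links}\label{sub:links}
Consider the Frobenius algebra $\Z[G][X]/(X^2+GX)$ with comultiplication
determined by
\[
\Delta(1)=X\otimes1+1\otimes X+G\,(1\otimes1).
\]
Let $D$ be an oriented link diagram with a basepoint~$*$, and form its Khovanov
complex with this algebra~\cite{BN,Kho}. For a point $p$ on an edge of $D$, let
$x_p$ multiply the label of the circle through $p$ by~$X$. The complex
$\CBN(D)$ is the quotient by the image of $x_*$, graded so that the
crossingless unknot gives $\st^0\sq^0\Z[G]$. Its homotopy type is an invariant
of the oriented link with a marked component. For knots, it is the complex used
in~\cite{LMZ}.

The following rules are immediate from the construction.
\begin{itemize}
\item[(R1)] The $x_p$ are commuting chain maps of degree $-2$, and $x_p$ depends
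only on the edge containing~$p$. Moreover, $x_p^2=-Gx_p$ and $x_*=0$.
\item[(R2)] Saddle maps commute with all $x_p$. A saddle between the arcs
through points $a$ and $b$, followed by its reverse, equals $x_a+x_b+G$.
\item[(R3)] Let $D_+$ and $D_-$ differ at one crossing, which is positive in
$D_+$. Let $O$ and $N$ be the complexes of the oriented and the unoriented
resolution of that crossing, graded using the signs of the other crossings of
$D_\pm$. Let $s\colon O\to N$ and $s'\colon N\to O$ be the saddle maps. Then
\[
\CBN(D_+)=\bigl[\sq O\xrightarrow{\ s\ }\st\sq^2N\bigr],\qquad
\CBN(D_-)=\bigl[\st^{-1}\sq^{-2}N\xrightarrow{\ s'\ }\sq^{-1}O\bigr].
\]
For suitable signs on the edges of the cubes, the differentials are
$d_O-d_N+s$ and $d_O-d_N+s'$.
\end{itemize}

\subsection{Conway tangles}\label{sub:tangles}
Let $T$ be a diagram of an oriented four-ended tangle, with one end chosen as
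the basepoint~$*$. We write $\CBN(T)$ for Bar-Natan's complex of $T$ over the
category of dotted cobordisms \cite[Section 11.2]{BN}. Here the local relations
are those of the Frobenius algebra above, and a dot on the component through
$*$ is set to zero; compare \cite[Section 4]{KWZ}. Up to homotopy equivalence,
this complex is invariant under Reidemeister moves.

Rules (R1)--(R3) hold unchanged, with $x_p$ placing a dot at~$p$. If $w$ is an
end of the tangle, then $x_w$ commutes with every morphism, because the dot can
slide along the vertical boundary. Completing tangles to link diagrams by a
fixed outer tangle is a $\Z[G]$-linear operation on complexes that preserves
compositions, homotopies, degrees and the maps $x_p$ \cite[Section 5]{BN}.

Let $P$ and $Q$ be tangles oriented in the same way at their ends. Let $\ol P$
be the reflection of $P$ in the boundary sphere, with reversed orientation, so
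that $\ol P\cup Q$ is an oriented link. Write $[P,Q]$ for the graded
$\Z[G]$-module spanned by the homotopy classes of chain maps
$\CBN(P)\to\CBN(Q)$. Then
\begin{equation}\label{eq:pairing}
[P,Q]\cong\sq^{-1}H^0\bigl(\CBN(\ol P\cup Q)\bigr);
\end{equation}
see \cite[Proposition 4.31]{KWZ}. Indeed, by neck cutting, the morphisms
between resolutions $A$ of $P$ and $B$ of $Q$ have a basis given by one disc
for each circle of $\ol A\cup B$, dotted or not, with the disc through $*$
undotted. These are the usual generators of $\CBN(\ol P\cup Q)$, with degrees
lowered by one. Composition with saddles gives the usual differential.

\subsection{Two-bridge links}\label{sub:bridge}
We denote the rational tangle of slope $r\in\Q\cup\{\infty\}$ by $Q_r$, and
recall the following classical facts \cite[Chapter 12]{BZ}. For reduced
fractions $a/b$ and $c/d$, the link $\ol{Q_{a/b}}\cup Q_{c/d}$ has determinant
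$|ad-bc|$. It is the two-component unlink if the slopes agree, and otherwise it
has a connected alternating diagram.

Call a complex \emph{$\delta$-thin} if it is homotopy equivalent to a complex of
free $\Z[G]$-modules whose generators in homological degree $i$ all have quantum
degree $\delta+2i$.

\begin{lemma}[\cite{Lee}, see Appendix~\ref{sec:thin}]\label{lem:thin}
If $L$ has a connected alternating diagram, then $\CBN(L)$ is $\delta(L)$-thin
for an integer $\delta(L)$. This integer changes sign under mirroring.
\end{lemma}

The integer is unique, because the Jones polynomial of $L$ is non-zero. It is
odd if $L$ has two components, because $\CBN(L)$ then lives in odd quantum
degrees. In fact $\delta(L)=-\sigma(L)$ \cite[Theorem 1]{MO}, which we use only
to phrase Theorem~\ref{thm:degrees} in terms of~$\sigma$.

\begin{corollary}\label{cor:divide}
Let $P\ne Q$ be rational tangles oriented in the same way at their ends, and
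let $\delta=\delta(\ol P\cup Q)$.
\begin{itemize}
\item[(i)] The module $[P,Q]$ is generated in degree $\delta-1$, and $[Q,P]$ is
generated in degree $-\delta-1$.
\item[(ii)] Multiplication by $G$ is injective on $[P,P]$ and on $[Q,Q]$.
\end{itemize}
\end{corollary}

\begin{proof}
Replace $\CBN(\ol P\cup Q)$ by a complex as in the definition of
$\delta$-thin. A non-zero homogeneous cycle in homological degree $0$ has the
form $G^ay$ with $\deg y=\delta$. As the chain modules are free, $y$ is a cycle
too. By~\eqref{eq:pairing}, this proves the first half of~(i). The second half
follows because $\ol Q\cup P$ is the mirror image of $\ol P\cup Q$, up to
reversing all orientations. For (ii), apply~\eqref{eq:pairing} to the unlinks
$\ol P\cup P$ and $\ol Q\cup Q$, whose homology is free.
\end{proof}

\section{The invariants \texorpdfstring{$\lambda$ and $\lambda^0$}{lambda and lambda0}}
\label{sec:lambda}

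\subsection{Definitions and basic properties}
In this section, a diagram is an oriented link or tangle diagram with a
basepoint.

\begin{definition}
Let $D$ and $D'$ be diagrams, and let $c$ be an endomorphism defined on both of
their complexes. A \emph{$c$-pair} from $D$ to $D'$ consists of chain maps
$f\colon\CBN(D)\to\CBN(D')$ and $g\colon\CBN(D')\to\CBN(D)$ with $gf\simeq c$
and $fg\simeq c$. Its \emph{degree} is $(\deg f,\deg g)$.
\end{definition}

Thus $\lambda$ and $\lambda^0$ ask for $G^n$-pairs. A Reidemeister move gives a
$1$-pair of degree $(0,0)$. If $c$ and $c'$ commute with all chain maps, then a
$c$-pair $(f,g)$ from $D$ to $D'$ and a $c'$-pair $(f',g')$ from $D'$ to $D''$
compose to the $cc'$-pair $(f'f,gg')$, and the degrees add.

Colour the regions of a diagram like a chessboard, with black on the left
of~$*$. Put
\[
z_p=\begin{cases}
x_p+G&\text{if the region on the left of $p$ is black,}\\
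-x_p&\text{if it is white.}
\end{cases}
\]
By (R1), we have $z_p^2=Gz_p$ and $z_*=G$.

\begin{lemma}\label{lem:slide}
If $p$ and $p'$ lie on the same component, then $z_p\simeq z_{p'}$. In
particular, on a knot diagram $z_p\simeq G$ for all~$p$.
\end{lemma}

\begin{proof}
It suffices to treat points $p$ and $p'$ opposite each other at a crossing.
Write the complex as in (R3), and let $h$ be the saddle map running against the
differential. In both resolutions of the crossing, $p$ and $p'$ lie on different
arcs, so (R2) gives $dh+hd=x_p+x_{p'}+G$. The colour on the left of a strand
changes at each crossing. Hence this map equals $\pm(z_p-z_{p'})$.
\end{proof}

\subsection{Relationship with the Gordian distance}

\begin{lemma}\label{lem:crossing}
Let $D_+$ and $D_-$ be as in {\upshape(R3)}, and let $a$ and $b$ be points on
the two edges entering the crossing. Then there is a $(z_a+z_b-G)$-pair of
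degree $(-2,0)$ from $D_+$ to~$D_-$.
\end{lemma}

\begin{proof}
The region between the two incoming edges is on the left of one and on the
right of the other. So we may assume that $a$ has black on its left and $b$ has
white. Then
\[
c:=z_a+z_b-G=x_a-x_b .
\]
The unoriented resolution joins $a$ to $b$, so $c$ vanishes on $N$. By (R2), it
follows that $sc=0$ and $cs'=0$. Define $f$ and $g$ to be zero on $N$, and on
$O$ to be
\[
f=\id\colon\sq O\to\sq^{-1}O,\qquad g=c\colon\sq^{-1}O\to\sq O .
\]
Then $f$ is a chain map because $O$ is a quotient complex of $\CBN(D_+)$ and a
subcomplex of $\CBN(D_-)$, and $g$ is a chain map because $sc=0$ and $cs'=0$.
Their degrees are $-2$ and~$0$. Both compositions equal $c$ on $O$, and equal
$0=c$ on~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gordian}]
On a knot diagram, $z_a+z_b-G\simeq G$ by Lemma~\ref{lem:slide}. So by
Lemma~\ref{lem:crossing}, every crossing change gives a $G$-pair of degree
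$(-2,0)$ or $(0,-2)$. Composing along $n=u(K,J)$ crossing changes and the
Reidemeister moves between them yields a $G^n$-pair from $K$ to $J$ in which
both maps have non-positive degree.
\end{proof}

\subsection{Relationship with the proper rational Gordian distance}
Fix rational tangles $P\ne Q$ with the same connectivity and the same
orientations at their ends. Let $w$ be an end of the strand that does not
contain~$*$, and put
\[
e=z_w .
\]
The colouring along the boundary depends only on the oriented ends. Hence $e$ is
given by the same formula on all diagrams with these ends, and it commutes with
all chain maps between their complexes.

\begin{proposition}\label{prop:main}
There is an $e$-pair from $P$ to $Q$ of degree $(\delta-1,-\delta-1)$, where
$\delta=\delta(\ol P\cup Q)$.
\end{proposition}

\begin{proof}
Having the same connectivity, $P$ and $Q$ are homotopic relative to their ends.
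So they are related by Reidemeister moves and some number $n$ of crossing
changes. On each diagram along the way, every $z_p$ is homotopic to $G$ or to
$e$, by Lemma~\ref{lem:slide}. Thus Lemma~\ref{lem:crossing} gives a $c$-pair
for each crossing change, where $c$ is one of $G$, $e$ and $2e-G$. Since
$e^2=Ge$, we have $ce=Ge$ in all three cases. Composing all these pairs with
the $e$-pair $(e,\id)$ from $P$ to itself, we obtain a $G^ne$-pair $(f',g')$
from $P$ to~$Q$. The degrees of $f'$ and $g'$ are even, with sum $-2n-2$.

The link $\ol P\cup Q$ has two components, so $\delta$ is odd, and we can write
\[
\deg f'=\delta-1-2k,\qquad\deg g'=-\delta-1-2l,\qquad k+l=n,
\]
with integers $k$ and~$l$. After multiplying $f'$ and $g'$ by powers of $G$ and
raising $n$ accordingly, we may assume that $k,l\ge0$. By
Corollary~\ref{cor:divide}(i), there are chain maps $f$ and $g$ of degrees
$\delta-1$ and $-\delta-1$ with $f'\simeq G^kf$ and $g'\simeq G^lg$. Therefore
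\[
G^n\,gf\simeq G^ne\qquad\text{and}\qquad G^n\,fg\simeq G^ne .
\]
By Corollary~\ref{cor:divide}(ii), we may cancel~$G^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degrees} and~\ref{thm:rational}]
Choose diagrams of $K$ and $J$ that show $P$ and $Q$ inside a disc and agree
outside it. As the replacement is proper, $J$ can be oriented to agree with $K$
outside the disc. Place the basepoint at a tangle end. Gluing the outer tangle
to the pair from Proposition~\ref{prop:main} gives a $z_w$-pair from $K$ to $J$
of degree $(\delta-1,-\delta-1)$. By Lemma~\ref{lem:slide}, it is a $G$-pair.
Since $\delta=-\sigma(L)$, this proves Theorem~\ref{thm:degrees}. Composing
$u_q(K,J)$ such pairs proves Theorem~\ref{thm:rational}.
\end{proof}

\section{The refined invariant \texorpdfstring{$\Lambda$}{Lambda}}
\label{sec:Lambda}

Following~\cite{LMZ}, let $\Lambda(K,J)$ be the set of $(m_1,m_2)\in\Z^2$ with
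$m_1+m_2\ge0$ for which there is a $G^{m_1+m_2}$-pair of degree $(-2m_1,-2m_2)$
from $K$ to~$J$. We also adopt their conventions for slopes: $Q_{-1}$ is
oriented as a positive crossing, with oriented resolution $Q_0$ and unoriented
resolution $Q_\infty$, and $T(0)$ is the closure $\ol{Q_0}\cup T$. We write
$s_\Q$ for the Rasmussen invariant over~$\Q$.

\begin{theorem}[{\cite[Theorem 5.6]{LMZ}}]\label{thm:slopes}
Let $p$ and $q$ be odd coprime integers with $p/q\ne-1$, and let the knot $J$
arise from the knot $K$ by replacing a positive crossing $Q_{-1}$ by $Q_{p/q}$.
Then $(1-\alpha,\alpha)\in\Lambda(K,J)$ for
\[
\alpha=\tfrac12s_\Q\bigl(Q_{p/q}(0)\bigr)+
\begin{cases}1&\text{if }-1<p/q<0,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Put $L_r=\ol{Q_r}\cup Q_{p/q}$ for $r=-1,0,\infty$. By
Theorem~\ref{thm:degrees}, it is enough to show that
$\delta(L_{-1})=2\alpha-1$.

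The three links have the non-zero determinants $|p+q|$, $|p|$ and $|q|$, so
Lemma~\ref{lem:thin} applies to them. Let $\Kh$ denote the homology of
$\CBN\otimes\Q$ at $G=0$. For a thin link, its dimension is the absolute value
of the Jones polynomial at $-1$, which is the determinant. Also,
$s_\Q(L_0)=\delta(L_0)$, since $s_\Q(L_0)$ is the degree of a generator of
$H^0(\CBN(L_0)\otimes\Q)$ modulo torsion.

Applying (R3) to the negative crossing $\ol{Q_{-1}}$ gives an exact triangle
\[
\Kh(L_0)\xrightarrow{\ i\ }\Kh(L_{-1})\xrightarrow{\ j\ }\Kh(L_\infty)
\xrightarrow{\ \partial\ }\Kh(L_0).
\]
We grade $\Kh(L_\infty)$ as the homology of the quotient complex. Then $i$, $j$
and $\partial$ change the quantum degree minus twice the homological degree by
$-1$, $0$ and $-1$, respectively. If $i\ne0$, it follows that
$\delta(L_{-1})=\delta(L_0)-1$. If $i=0$, then $j$ and $\partial$ are both
non-zero, and so $\delta(L_{-1})=\delta(L_0)+1$. Finally, counting dimensions
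shows that $i=0$ exactly if $|q|=|p+q|+|p|$, that is, if $-1<p/q<0$.
\end{proof}

If $\alpha\in\{0,1\}$, then both maps have non-positive degree. Composing pairs
therefore gives the inequality $\lambda^0\le u^0$ of~\cite{LMZ} as well, where
the distance $u^0$ counts replacements of this kind.

\appendix
\section{The Bar-Natan complex of alternating links}\label{sec:thin}

The following is the spanning tree argument of Wehrli~\cite{Weh} and
Champanerkar--Kofman~\cite{CK}, phrased as an induction over~$\Z[G]$.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $D\subset S^2$ be a connected alternating diagram with $n_+$ positive and
$n_-$ negative crossings. The $k$ circles of its all-$0$ resolution bound the
regions of one colour. Let $\Gamma$ be the connected graph with these regions as
vertices and the crossings as edges. Let $\langle D\rangle$ be the cube complex
before the overall grading shift, so that
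$\CBN(D)=\st^{-n_-}\sq^{n_+-2n_-}\langle D\rangle$. We show by induction on the
number of crossings that $\langle D\rangle$ is $(1-k)$-thin. Equivalently,
$\CBN(D)$ is $(1-k+n_+)$-thin.

Suppose that some edge of $\Gamma$ is neither a loop nor a bridge. The $0$- and
$1$-resolutions $D_0$ and $D_1$ of that crossing are connected and alternating.
Their graphs arise by deleting and contracting the edge, so they have $k$ and
$k-1$ vertices. By induction, $\langle D_0\rangle$ and
$\st\sq\langle D_1\rangle$ are both $(1-k)$-thin. Hence so is the mapping cone
$\langle D\rangle=[\langle D_0\rangle\to\st\sq\langle D_1\rangle]$.

Otherwise, $\Gamma$ is a tree with loops attached. All crossings are then
nugatory, $D$ represents the unknot, and $\CBN(D)$ is $0$-thin. The oriented
resolution of a nugatory crossing is the one that disconnects the diagram. This
is the $0$-resolution for a bridge and the $1$-resolution for a loop. So the
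positive crossings are the $k-1$ bridges, and $1-k+n_+=0$ as required.

For the mirror image, $n_+$ is replaced by $n_-$, and $k$ by the number $k'$ of
regions of the other colour. Euler's formula $k+k'=n_++n_-+2$ gives
$1-k'+n_-=-(1-k+n_+)$.
\end{proof}

\end{document}
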